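\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\def\tilde{\widetilde}

\begin{document}

\title[Higher order perturbations of the polyharmonic operator]{Uniqueness and non-uniqueness for higher order perturbations of the polyharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy data on a bounded domain in $\R^n$, $n\ge 2$, determine every smooth perturbation of order at most $m$ of the operator $(-\Delta)^m$, $m\ge 2$. Up to a gauge transformation, they determine every perturbation of order at most $2m-1$ which satisfies a Levi condition. Each of these operators is also determined among all its small perturbations of order at most $2m-2$. This bound is sharp: we construct explicit perturbations of order $2m-1$ which have the same Cauchy data as $(-\Delta)^m$ and are not gauge equivalent to it.
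\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded connected open set with $C^\infty$ boundary, and let $m\ge 2$. The operators studied in this paper have the form
\begin{equation}
\label{eq_operator}
\cL=(-\Delta)^m+\sum_{|\alpha|\le 2m-1}a_\alpha(x)D^\alpha,\quad a_\alpha\in C^\infty(\overline\Omega,\C),
\end{equation}
where $D=i^{-1}\nabla$. With $\nu$ denoting the outer unit normal, the set of the Cauchy data of $\cL$ is
\[
\cC_{\cL}=\{(\p_\nu^ju|_{\p\Omega})_{0\le j\le 2m-1}: u\in H^{2m}(\Omega),\ \cL u=0\textrm{ in }\Omega\}.
\]
It is the graph of the Dirichlet--to--Neumann map whenever the Dirichlet problem is uniquely solvable, but we shall not need this assumption. The inverse problem is to find the coefficients $a_\alpha$ from $\cC_\cL$.

One obstruction is well known. If $g\in C^\infty(\overline\Omega)$ has no zeros and $g-1\in H_0^{2m}(\Omega)$, then $\cL$ and $g\cL g^{-1}$ have the same Cauchy data. Two such operators are called \emph{gauge equivalent}. The symbols of their terms of order $2m-1$ differ by
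\begin{equation}
\label{eq_gauge}
2mi\,g^{-1}(\nabla g\cdot\xi)(\xi\cdot\xi)^{m-1},
\end{equation}
so there is no gauge freedom among perturbations of order at most $2m-2$. It is natural to ask whether the gauge is the only obstruction.

For $n\ge 3$, Krupchyk, Lassas and Uhlmann \cite{KLU} proved that first order perturbations are determined by $\cC_\cL$. Second order perturbations were recovered by Bhattacharyya and Ghosh, in \cite{BG19} for $m\ge 3$ and in \cite{BG22} for $m=2$. Bhattacharyya, Krishnan and Sahoo \cite{BKS} reached order $m$, even with partial data, provided that the symbol of the terms of order $m$ is divisible by $\xi\cdot\xi$. We refer to \cite{BK} for local data, to \cite{BFG} for rough coefficients, and to \cite{BKP} for a class of perturbations in the plane. Beyond order $m$, the only general results known to us are those of Sahoo and Salo \cite{SS} on the problem linearized at $(-\Delta)^m$. They proved injectivity up to order $2m-2$ and also studied order $2m-1$.

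Our purpose is to go past order $m$ in the nonlinear problem, and to show that the answer to the question above is negative. Borrowing a term from the theory of hyperbolic equations, we say that $\cL$ satisfies the \emph{Levi condition} if
\begin{itemize}
\item[\textbf{(L)}] $\displaystyle \cL=(-\Delta)^m+\sum_{j=0}^{m-1}A_j(x,D)(-\Delta)^j$, where $A_j$ is a differential operator of order at most $m-j$ with coefficients in $C^\infty(\overline\Omega)$.
\end{itemize}
Thus the terms of order at most $m$ are arbitrary, and terms of each order up to $2m-1$ may be present.

\begin{thm}
\label{thm_1}
Let $\cL_1$ and $\cL_2$ satisfy \emph{(L)}. Then $\cC_{\cL_1}=\cC_{\cL_2}$ if and only if $\cL_1$ and $\cL_2$ are gauge equivalent. If $\cC_{\cL_1}=\cC_{\cL_2}$ and the terms of order $2m-1$ of the two operators agree, then $\cL_1=\cL_2$. In particular, the Cauchy data determine every smooth perturbation of $(-\Delta)^m$ of order at most $m$.
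\end{thm}

No assumption is made on the size or the boundary values of the coefficients, or on the topology of $\Omega$. In the next result the competing operator need not satisfy (L). For $\cL=(-\Delta)^m$ it is a nonlinear counterpart of the injectivity theorem of \cite{SS}.

\begin{thm}
\label{thm_2}
Let $\cL$ satisfy \emph{(L)}. There are $s\in\mathbb N$ and $\varepsilon>0$ with the following property. If $V$ is a differential operator of order at most $2m-2$, whose coefficients are smooth on $\overline\Omega$ and have $C^s(\overline\Omega)$ norms at most $\varepsilon$, and if $\cC_{\cL+V}=\cC_{\cL}$, then $V=0$.
\end{thm}

Our last result shows that the condition (L) cannot be dropped from Theorem \ref{thm_1}, and that $2m-2$ cannot be replaced by $2m-1$ in Theorem \ref{thm_2}, even modulo the gauge.

\begin{thm}
\label{thm_3}
Let $B_0\subset\subset\Omega$ be a ball of radius $r_0$. To each $F\in C_0^\infty((-\infty,\log r_0),\C)$ there corresponds an operator $\cL_F$ of the form \eqref{eq_operator}, with $\cL_0=(-\Delta)^m$, such that
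\begin{itemize}
\item[(i)] the coefficients of $\cL_F-(-\Delta)^m$ belong to $C_0^\infty(B_0)$, and those of $\cL_{\varepsilon F}-(-\Delta)^m$ tend to zero in $C^\infty$ as $\varepsilon\to 0$;
\item[(ii)] $\cC_{\cL_F}=\cC_{(-\Delta)^m}$;
\item[(iii)] $\cL_F$ and $\cL_G$ are not gauge equivalent when $F\ne G$.
\end{itemize}
The operator $\cL_F$ has real coefficients if $F$ is real, and it is formally self-adjoint if $F$ is purely imaginary.
\end{thm}

For the biharmonic operator, Theorems \ref{thm_1} and \ref{thm_3} cover all orders: uniqueness holds up to order two, and fails at order three even modulo the gauge. For $m\ge 3$ we do not settle whether two arbitrary perturbations of order $k$, $m<k\le 2m-2$, with the same Cauchy data must coincide. In this range we need either (L) for both operators, or (L) for one of them and a small difference. We also work throughout with smooth coefficients and full data, so the results quoted above on rough coefficients and on partial data are not superseded.

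The proofs do not use complex geometric optics solutions. We study the map which sends a solution of one equation to the solution of the other with the same Cauchy data, and we show that it is a differential operator, exactly in Theorem \ref{thm_1} and approximately in Theorem \ref{thm_2}. The strategy of localizing such a map, testing it on Taylor expansions, and deriving a superlinear bound by interpolation is taken from the recent work \cite{OAI} on the anisotropic Calder\'on problem. Since our principal part is known, we can localize by a short gluing argument, Proposition \ref{prop_localization}, which needs only linear Carleman weights. It plays a role similar to that of Liouville's theorem in Eskin's work \cite{Eskin} on systems. Local rigidity results for metrics, analogous to Theorem \ref{thm_2}, were obtained in \cite{Lin, MS}.

Section 2 contains the Carleman estimate and the gluing argument, and Section 3 the construction of the differential operator just mentioned. In Section 4 we derive transport equations for its coefficients and prove Theorem \ref{thm_1}. Theorems \ref{thm_2} and \ref{thm_3} are proved in Sections 5 and 6, the latter being independent of the rest. An elementary fact about binomial coefficients is recorded in Appendix A.

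\section{Carleman estimates and localization of functionals}

From now on we multiply our operators by $(-1)^m$, write them as $L=\Delta^m+\dots$, and use $\p$ in place of $D$. A norm of a differential operator means the norm of its coefficients.

Let $\cF_k$ be the space of finite sums of operators $a(x)\p^\alpha\Delta^j$, with $a$ smooth and $|\alpha|+j\le k$. By the Leibniz rule, composition on the left with $\p_i$ or with $\Delta$ maps $\cF_k$ to $\cF_{k+1}$. Hence $\cF_k\cF_l\subset\cF_{k+l}$, and $\cF_k$ is stable under the transposition $A\mapsto A^t$ defined by the bilinear pairing $\int uv\,dx$. The operators satisfying (L) are the elements of $\cF_m$ with principal part $\Delta^m$. We call them \emph{Levi operators}. The transpose of a Levi operator is a Levi operator.

Fix an open ball $B\supset\overline\Omega$. We extend each Levi operator to $\overline B$ by extending the coefficients of the $A_j$ smoothly. For $\rho\in\R^n$ we put $\|f\|_\rho=\|e^{\rho\cdot x}f\|_{L^2(B)}$ and $\langle\rho\rangle=(1+|\rho|^2)^{1/2}$. As in \cite{KLU}, we iterate an estimate for the Laplacian, and as in \cite{KSU}, we convexify the weight to absorb the perturbation.

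\begin{prop}
\label{prop_Carleman}
If $L$ is a Levi operator, then
\begin{equation}
\label{eq_Carleman}
\sum_{|\alpha|\le 2m}\|\p^\alpha v\|_\rho\le C\langle\rho\rangle^{2m}\|Lv\|_\rho,\quad \rho\in\R^n,\ v\in H^{2m}_0(B).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $v\in C_0^\infty(B)$. Let $\varphi=\rho\cdot x+\tau|x|^2/2$, $\tau\ge 1$, and let $d_j=e^\varphi\p_je^{-\varphi}=\p_j-\p_j\varphi$. The $d_j$ commute with each other, and
\begin{equation}
\label{eq_commutator}
[d_j^*,d_k]=2\tau\delta_{jk}.
\end{equation}
For $P=\sum_j d_j^2=e^\varphi\Delta e^{-\varphi}$ this gives
\[
[P^*,P]=8\tau\sum_j d_jd_j^*+8n\tau^2=8\tau(-\Delta+|\nabla\varphi|^2).
\]
Thus $\|Ph\|^2\ge 8\tau(\|\nabla h\|^2+\||\nabla\varphi|h\|^2)$ for $h\in C_0^\infty(B)$, the norms being those of $L^2$. If $|\rho|\ge\rho_0(\tau)$, then $|\nabla\varphi|\ge 1$ on $B$. Taking $h=e^\varphi f$, we get
\[
\|e^\varphi f\|+\|e^\varphi\nabla f\|\le C\tau^{-1/2}\|e^\varphi\Delta f\|,
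\]
with $C$ independent of $\tau$ and $\rho$. We apply this to $f=\p^\beta\Delta^jv$, $|\beta|\le m-1-j$, for $j=m-1,\dots,0$ in turn, and obtain
\[
\|e^\varphi\p^\alpha\Delta^jv\|\le C\tau^{-1/2}\|e^\varphi\Delta^mv\|,\quad j<m,\ |\alpha|+j\le m.
\]
We can therefore fix $\tau$ so large that $\|e^\varphi(L-\Delta^m)v\|\le\frac12\|e^\varphi\Delta^mv\|$. Since $e^\varphi$ is now comparable to $e^{\rho\cdot x}$ on $B$, it follows that
\[
\|v\|_\rho+\|\Delta^mv\|_\rho\le C\|Lv\|_\rho
\]
for $|\rho|\ge\rho_0$. The same holds for $|\rho|\le\rho_0$, because all these weights are comparable. Finally, $\zeta=i\xi-\rho$ satisfies $|\zeta|^2\le|\zeta\cdot\zeta|+2|\rho|^2$ for $\xi\in\R^n$. By Plancherel's theorem, the left hand side of \eqref{eq_Carleman} is then at most $C(\|\Delta^mv\|_\rho+\langle\rho\rangle^{2m}\|v\|_\rho)$.
\end{proof}

In Sections 2--5, $L$ is a fixed Levi operator, and
\[
\cS=\{u\in L^2(B): Lu=0\textrm{ in }B\}.
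\]
The elements of $\cS$ are smooth in $B$, and hence on $\overline\Omega$.

\begin{rem}
\label{rem_range}
By \eqref{eq_Carleman} for $L^t$ with $\rho=0$, the map $L^t:H_0^{2m}(B)\to L^2(B)$ is injective and has closed range. The annihilator of the range is $\cS$. Hence every $f\in L^2(B)$ such that $\int fu\,dx=0$ for all $u\in\cS$ equals $L^tk$ for a unique $k\in H^{2m}_0(B)$. If $f$ is supported in a closed ball, then so is $k$. This is seen by letting $\rho\to\infty$ along each ray in \eqref{eq_Carleman}.
\end{rem}

\begin{prop}
\label{prop_localization}
Let $x_0\in B$ and $\lambda\ge 1$, and let $\Phi$ be a linear functional on $\cS$ such that
\[
|\Phi(u)|\le K\|e^{-\rho\cdot(x-x_0)}u\|_{L^2(B)},\quad u\in\cS,\ |\rho|\le\lambda.
\]
Then, with $c=1/(2\sqrt n)$ and with $C$ depending only on $L$ and $B$,
\[
|\Phi(u)|\le CK\lambda^{4m+1}\|e^{-c\lambda|x-x_0|}u\|_{L^2(B)},\quad u\in\cS.
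\]
\end{prop}

\begin{proof}
We place the origin at $x_0$. This does not change the constant in \eqref{eq_Carleman}. By the Hahn--Banach theorem, for each $|\rho|\le\lambda$ there is $f_\rho\in L^2(B)$ such that
\[
\Phi(u)=\int_Bf_\rho u\,dx\quad\textrm{for }u\in\cS,\qquad\|f_\rho\|_\rho\le K.
\]
By Remark \ref{rem_range}, $f_\rho-f_0=L^tk_\rho$ with $k_\rho\in H_0^{2m}(B)$. If $|\rho-\rho'|\le 1$, the weights $e^{\rho\cdot x}$ and $e^{\rho'\cdot x}$ are comparable on $B$, and \eqref{eq_Carleman} for $L^t$ gives
\begin{equation}
\label{eq_neighbours}
\sum_{|\alpha|\le 2m}\|\p^\alpha(k_\rho-k_{\rho'})\|_\rho\le CK\lambda^{2m}.
\end{equation}

Let $\rho_1,\dots,\rho_{2n}$ be the vectors $\pm\lambda e_j$, where $e_1,\dots,e_n$ is the standard basis, and let
\[
U_a=\{x\in B:\rho_a\cdot x\ge c\lambda|x|-2\}.
\]
There is a smooth partition of unity $\sum_a\chi_a=1$ on $B$, with $\chi_a$ supported in $U_a$ and $|\p^\alpha\chi_a|\le C_\alpha\lambda^{|\alpha|}$. It is obtained by dilating a fixed partition which is homogeneous of degree zero outside the unit ball.

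On $U_a\cap U_b$ we have $e^{c\lambda|x|}\le e^2e^{\rho\cdot x}$ for \emph{every} $\rho$ on the segment $[\rho_a,\rho_b]$. Divide this segment into at most $3\lambda$ pieces of length at most one, and sum the estimates \eqref{eq_neighbours}. This yields
\begin{equation}
\label{eq_overlap}
\sum_{|\alpha|\le 2m}\|e^{c\lambda|x|}\p^\alpha(k_{\rho_a}-k_{\rho_b})\|_{L^2(U_a\cap U_b)}\le CK\lambda^{2m+1}.
\end{equation}
The function $f=f_0+L^t(\sum_b\chi_bk_{\rho_b})$ also represents $\Phi$ on $\cS$. For each $a$ we may write
\[
f=f_{\rho_a}+\sum_bL^t\big(\chi_b(k_{\rho_b}-k_{\rho_a})\big).
\]
Hence \eqref{eq_overlap} shows that $\|e^{c\lambda|x|}f\|_{L^2(U_a)}\le CK\lambda^{4m+1}$. The sets $U_a$ cover $B$, and the result follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Construction of the transfer operator}

We first introduce a normal form for differential operators. Every polynomial in $\xi$ can be written uniquely as $\sum_jh_j(\xi)(\xi\cdot\xi)^j$ with $h_j$ harmonic. Hence every differential operator is uniquely a finite sum of terms
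\[
h(x,\p)\Delta^j,\quad h(x,\cdot)\textrm{ harmonic and homogeneous of degree }d,
\]
with one term for each pair $(d,j)$. Such a term has order $d+2j$, and we say that it has \emph{weight} $d+j$. The space $\cF_k$ consists of the operators all of whose terms have weight at most $k$.

We call an operator \emph{reduced} if it has no terms with $j\ge m$. Every operator of order less than $2m$ is reduced. Each $A\in\cF_k$ can be written as
\begin{equation}
\label{eq_division}
A=SL+[A],\quad S\in\cF_{k-m},\quad [A]\in\cF_k\textrm{ reduced},
\end{equation}
where $S=0$ if $k<m$, and the order of $[A]$ does not exceed that of $A$. To see this, replace a term $h\Delta^j$ with $j\ge m$ by $h\Delta^{j-m}(\Delta^m-L)$, and repeat. Each replacement lowers the order of the term and does not raise its weight. The remainder $[A]$ is unique, since a nonzero principal symbol divisible by $(\xi\cdot\xi)^m$ cannot belong to a reduced operator.

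The following Runge type property is proved by a duality argument going back to Malgrange \cite{Mal}, which is also used in \cite{OAI}.

\begin{prop}
\label{prop_jets}
Let $x_0\in B$, and let $Q$ be a reduced operator with constant coefficients. If $Qu(x_0)=0$ for all $u\in\cS$, then $Q=0$.
\end{prop}

\begin{proof}
The distribution $\mu=Q^t\delta_{x_0}$ annihilates $\cS$. Let $B_r\subset\subset B$ be the ball of radius $r$ centered at $x_0$. Cutting off a parametrix of $L^t$, we find $k'\in\mathcal E'(B_r)$ such that $\mu-L^tk'\in C_0^\infty(B_r)$. This function annihilates $\cS$. Remark \ref{rem_range} therefore provides a distribution $k$, supported in $\overline{B_r}$, with $L^tk=\mu$.

The difference of two such distributions is smooth by ellipticity, and so it vanishes by \eqref{eq_Carleman}. Thus $k$ is independent of $r$ and is supported at $x_0$. In other words, there is an operator $S$ with constant coefficients such that $Qf(x_0)=SLf(x_0)$ for all smooth $f$. If $S\ne 0$, the principal symbol of $Q$ is nonzero and divisible by $(\xi\cdot\xi)^m$, which is impossible. Hence $Q=0$.
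\end{proof}

Given $M$, let $Q_1,\dots,Q_p$ be a basis of the reduced constant coefficient operators of order less than $M$, each $Q_a$ consisting of a single term. By Proposition \ref{prop_jets}, the map $\cS\ni u\mapsto(Q_au(x))_a\in\C^p$ is onto for every $x\in\overline\Omega$. By compactness there are $u_1,\dots,u_N\in\cS$ such that the matrix $(Q_bu_q(x))$ has rank $p$ on $\overline\Omega$. It then has a smooth right inverse:
\begin{equation}
\label{eq_frame}
\sum_{q}c_{qa}(x)\,Q_bu_q(x)=\delta_{ab},\quad c_{qa}\in C^\infty(\overline\Omega).
\end{equation}
Consequently every reduced operator $A$ of order less than $M$ on $\overline\Omega$ satisfies
\begin{equation}
\label{eq_recover}
A=\sum_a\Big(\sum_qc_{qa}\,Au_q\Big)Q_a.
\end{equation}
In particular, a reduced operator which annihilates $\cS$ is zero.

Now let $\tilde L=L+V$, where $V$ has smooth coefficients on $\overline\Omega$ and order at most $2m-1$. Assume that $\cC_{\tilde L}=\cC_L$ and that, for some $\lambda\ge 1$ and $C_0$,
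\begin{equation}
\label{eq_hypothesis}
\|v\|_\rho\le C_0\lambda^{2m}\|\tilde Lv\|_\rho,\quad|\rho|\le\lambda,\ v\in H_0^{2m}(\Omega).
\end{equation}
Here and below, elements of $H_0^{2m}(\Omega)$ are extended by zero. For each $u\in\cS$, the equality of the Cauchy data gives $Wu\in H_0^{2m}(\Omega)$ such that
\begin{equation}
\label{eq_W}
\tilde L(u+Wu)=0,\quad\textrm{that is,}\quad\tilde L\,Wu=-Vu\quad\textrm{in }\Omega.
\end{equation}
By \eqref{eq_hypothesis}, $Wu$ is unique, so it depends linearly on $u$. By elliptic regularity for the Dirichlet problem, it belongs to
\[
\cX=C^\infty(\overline\Omega)\cap H_0^{2m}(\Omega).
\]
We take $M=8m+2$ in \eqref{eq_frame} and define
\begin{equation}
\label{eq_R}
R=\sum_a\Big(\sum_qc_{qa}\,Wu_q\Big)Q_a.
\end{equation}
This is a reduced differential operator with coefficients in $\cX$.

\begin{prop}
\label{prop_transfer}
Under the assumptions above, we have for every $u\in\cS$,
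\[
\|Wu-Ru\|_{L^\infty(\Omega)}\le\frac C\lambda\Big(\|V\|_{L^\infty(\Omega)}+\|Wu\|_{C^1(\overline\Omega)}+\sum_q\|Wu_q\|_{C^1(\overline\Omega)}\Big).
\]
The constant $C$ may depend on $u$ and $C_0$, but not otherwise on $V$ or $\lambda$.
\end{prop}

\begin{proof}
Let $x_0\in\Omega$ and $\eta=\|V\|_{L^\infty(\Omega)}$. Fix a smooth function $\psi$ of integral one, supported in the unit ball, and set
\[
\Phi(v)=\lambda^n\int\psi(\lambda(x-x_0))\,Wv(x)\,dx,\quad v\in\cS.
\]
For $|\rho|\le\lambda$, the weight $e^{-\rho\cdot(x-x_0)}$ is comparable to one on the support of the integrand. By \eqref{eq_hypothesis} and \eqref{eq_W},
\begin{align*}
|\Phi(v)|&\le C\lambda^{n/2+2m}\|e^{-\rho\cdot(x-x_0)}Vv\|_{L^2(\Omega)}\\
&\le C\eta\lambda^{n/2+4m}\|e^{-\rho\cdot(x-x_0)}v\|_{L^2(B)}.
\end{align*}
In the second step we covered $\Omega$ by balls of radius comparable to $1/\lambda$, with bounded overlap, and applied the interior elliptic estimate to $v$ on each of them. The weight is comparable to a constant on each ball.

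Suppose that $\p^\alpha v(x_0)=0$ for $|\alpha|<M$. Taylor's formula and interior estimates give
\[
\|e^{-c\lambda|x-x_0|}v\|_{L^2(B)}\le C\lambda^{-M-n/2}\|v\|_{L^2(B)},
\]
uniformly in $x_0\in\Omega$. Since $M=8m+2$, Proposition \ref{prop_localization} yields $|\Phi(v)|\le C\eta\lambda^{-1}\|v\|_{L^2(B)}$. The zero extension of $Wv$ is Lipschitz, and therefore
\begin{equation}
\label{eq_vanishing}
|Wv(x_0)|\le C\lambda^{-1}\big(\eta\|v\|_{L^2(B)}+\|Wv\|_{C^1(\overline\Omega)}\big).
\end{equation}

Given $u\in\cS$, we now choose
\[
v=u-\sum_{q,a}c_{qa}(x_0)\,Q_au(x_0)\,u_q\in\cS.
\]
By \eqref{eq_frame}, $Q_bv(x_0)=0$ for all $b$. Applying \eqref{eq_division} to $\p^\alpha$, we see that $\p^\alpha v(x_0)=0$ for $|\alpha|<M$. Moreover, $Wv(x_0)=Wu(x_0)-Ru(x_0)$. The claim follows from \eqref{eq_vanishing}.
\end{proof}

\section{Transport equations and proof of Theorem \ref{thm_1}}

The next result is the source of the threshold $2m-2$.

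\begin{prop}
\label{prop_transport}
Let $L'$ be a Levi operator and let $k\ge 0$. For a reduced operator $R\in\cF_k$ with coefficients in $\cX$, let $R^\sharp$ be the sum of its terms of weight $k$. Let $T^\sharp$ be the sum of those terms of $[L'R]$ which have weight $k+m$ and order at least $2m-1$. Then
\[
\|R^\sharp\|_{L^2(\Omega)}\le C\|T^\sharp\|_{H^{m-1}(\Omega)},
\]
with $C$ independent of $R$.
\end{prop}

\begin{proof}
Put $\kappa=\min(k,m-1)$ and write $R^\sharp=\sum_{j=0}^\kappa r_j(x,\p)\Delta^j$. Let $t_i(x,\p)\Delta^i$, $0\le i\le m-1$, be the terms of weight $k+m$ of $[L'R]$. The $i$-th of them has order $k+m+i$. Thus it occurs in $T^\sharp$ whenever
\begin{equation}
\label{eq_rows}
m-1-\kappa\le i\le m-1.
\end{equation}

Fix $\zeta\in\C^n\setminus\{0\}$ with $\zeta\cdot\zeta=0$, and let $Z=2\zeta\cdot\nabla$. We have
\[
e^{-s\zeta\cdot x}h(x,\p)\Delta^je^{s\zeta\cdot x}=h(x,\p+s\zeta)(\Delta+sZ)^j.
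\]
Hence for $A\in\cF_l$, the operator $e^{-s\zeta\cdot x}Ae^{s\zeta\cdot x}$ is a polynomial in $s$ of degree at most $l$. The coefficient $\sigma_l(A)$ of $s^l$ is the sum of the operators $h(x,\zeta)Z^j$ over the terms of $A$ of weight $l$, and it is multiplicative in $A$. For Levi operators, $\sigma_m$ is a monic polynomial of degree $m$ in $Z$.

Let us write $r_j$ and $t_i$ for the functions $r_j(\cdot,\zeta)$ and $t_i(\cdot,\zeta)$. Applying $\sigma_{k+m}$ to the identity $L'R=SL+[L'R]$, we find that $\sum_it_iZ^i$ is the remainder of $\sigma_m(L')\circ\sum_jr_jZ^j$ on right division by $\sigma_m(L)$. By the Leibniz rule,
\[
\sigma_m(L')\circ r_jZ^j=\sum_{l=0}^m\binom ml(Z^{m-l}r_j)Z^{l+j}+\sum_{p+q<m+j}b_{jpq}(x)(Z^pr_j)Z^q,
\]
with smooth $b_{jpq}$ independent of $R$. Division replaces each power $Z^q$, $q\ge m$, by a combination of strictly lower powers. Therefore
\begin{equation}
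\label{eq_transport}
t_i=\sum_{j=0}^\kappa\binom m{i-j}Z^{m-i+j}r_j+\sum_{j=0}^\kappa\ \sum_{p<m-i+j}b'_{ijp}(x)Z^pr_j,
\end{equation}
where the binomial coefficient is zero if $i<j$.

For $i$ in the range \eqref{eq_rows}, we apply $Z^{i-(m-1-\kappa)}$ to \eqref{eq_transport}. In each of the resulting $\kappa+1$ equations, the highest derivative of $r_j$ is $Z^{\kappa+1+j}r_j$, with the coefficient $\binom m{i-j}$. By Proposition \ref{prop_binomial} in the Appendix, we can solve for these derivatives. Hence the vector $U=(Z^pr_j)_{0\le j\le\kappa,\ 0\le p\le\kappa+j}$ satisfies
\[
ZU=\mathcal A(x)U+H,\quad\|H\|_{L^2(\Omega)}\le C\|T^\sharp\|_{H^{m-1}(\Omega)},
\]
where the smooth matrix $\mathcal A$ is independent of $R$. Since $\kappa+j\le 2m-2$, the components of $U$ belong to $H_0^1(\Omega)$.

Let $\varphi=\tau|x|^2/2$ and $Z_\varphi=e^\varphi Ze^{-\varphi}$. By \eqref{eq_commutator}, $[Z_\varphi^*,Z_\varphi]=8\tau|\zeta|^2$, and so
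\[
8\tau|\zeta|^2\|e^\varphi U\|_{L^2}^2\le\|e^\varphi ZU\|_{L^2}^2.
\]
Choosing $\tau$ large, we absorb $\mathcal AU$ and conclude that $\|r_j(\cdot,\zeta)\|_{L^2}\le C\|T^\sharp\|_{H^{m-1}}$ for all $j$.

A polynomial which vanishes on the cone $\zeta\cdot\zeta=0$ is divisible by $\xi\cdot\xi$, so it is zero if it is harmonic. Hence the coefficients of the $r_j(x,\cdot)$ are fixed linear combinations of their values at finitely many points of the cone. This gives the estimate.
\end{proof}

We can now prove Theorem \ref{thm_1}. Gauge equivalent operators have the same Cauchy data. Conversely, let $L$ and $\tilde L=L+V$ be Levi operators with $\cC_{\tilde L}=\cC_L$. By Proposition \ref{prop_Carleman}, the estimate \eqref{eq_hypothesis} holds for all $\lambda\ge 1$ with a single constant $C_0$. The operators $W$ and $R$ do not depend on $\lambda$. Letting $\lambda\to\infty$ in Proposition \ref{prop_transfer}, we get $Wu=Ru$ for all $u\in\cS$. By \eqref{eq_W}, the reduced operator $[\tilde LR]+V$ annihilates $\cS$, and therefore
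\[
[\tilde LR]=-V\in\cF_m.
\]
If $R\in\cF_k$ with $k\ge 1$, it follows that $[\tilde LR]$ has no terms of weight $k+m$. Proposition \ref{prop_transport} with $L'=\tilde L$ then shows that $R\in\cF_{k-1}$. By induction, $R$ is multiplication by a function in $\cX$.

Put $g=1+R$. The operator $\tilde Lg-gL$ annihilates $\cS$ and has order at most $2m-1$. Hence it is reduced, and
\begin{equation}
\label{eq_intertwine}
\tilde Lg=gL.
\end{equation}
By (L), the part of $V$ of order $2m-1$ has the form $X\cdot\nabla\Delta^{m-1}$ for a smooth vector field $X$. Comparing the terms of order $2m-1$ in \eqref{eq_intertwine}, we obtain
\[
2m\nabla g+gX=0\quad\textrm{in }\overline\Omega,\qquad g|_{\p\Omega}=1.
\]
Along any path starting on $\p\Omega$ this is a linear ordinary differential equation, so $g$ has no zeros. Thus $\tilde L=gLg^{-1}$. If the terms of order $2m-1$ agree, then $X=0$, so that $g=1$ and $\tilde L=L$. Theorem \ref{thm_1} is proved.

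\section{Proof of Theorem \ref{thm_2}}

If the theorem is false, there is a sequence of nonzero operators $V$ of order at most $2m-2$, tending to zero in $C^\infty(\overline\Omega)$, such that $\cC_{L+V}=\cC_L$. We suppress the index of the sequence, discard finitely many of its members when necessary, and put
\[
\eta=\|V\|_{L^\infty(\Omega)},\quad\delta=\frac1{4m},\quad\lambda=\eta^{-\delta}.
\]
For a sequence $f$ of functions or of operators, we write $f=\cO_*(\eta^a)$ if $\|f\|_{C^s(\overline\Omega)}=\cO(\eta^{a-\epsilon})$ for all $s$ and all $\epsilon>0$. We shall use the interpolation inequality
\[
\|f\|_{C^s(\overline\Omega)}\le C\|f\|_{L^2(\Omega)}^{1-\epsilon}\|f\|_{C^{s'}(\overline\Omega)}^\epsilon,\quad s'=s'(s,\epsilon).
\]
It shows that a sequence which is bounded in $C^\infty(\overline\Omega)$ is $\cO_*(\eta^a)$ as soon as its $L^2$ norm is $\cO(\eta^{a-\epsilon})$ for every $\epsilon>0$. In particular, $V=\cO_*(\eta)$.

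Since $\lambda^{2m}\eta=\eta^{1/2}\to 0$, the term $Vv$ can be absorbed into the left hand side of \eqref{eq_Carleman} when $|\rho|\le\lambda$ and $v\in H_0^{2m}(\Omega)$. Hence $\tilde L=L+V$ satisfies \eqref{eq_hypothesis} with a constant that is uniform along the sequence. We can therefore define $W$ and $R$ by \eqref{eq_W} and \eqref{eq_R}.

Fix $u\in\cS$. We have $LWu=-Vu-VWu$. Elliptic regularity for the Dirichlet problem, together with \eqref{eq_Carleman} for $\rho=0$, gives
\[
\|Wu\|_{H^{2m+s}(\Omega)}\le C_s\|LWu\|_{H^s(\Omega)}\le C_s'\|V\|_{C^s(\overline\Omega)}\big(1+\|Wu\|_{H^{2m+s}(\Omega)}\big).
\]
Thus $Wu=\cO_*(\eta)$, and by \eqref{eq_R} also $R=\cO_*(\eta)$. Proposition \ref{prop_transfer} and interpolation now yield
\[
Wu-Ru=\cO_*(\eta^{1+\delta}).
\]
Consequently,
\[
([LR]+V)u=L(Ru-Wu)-VWu=\cO_*(\eta^{1+\delta}).
\]
This holds for each fixed $u\in\cS$. Using \eqref{eq_recover} with $M$ replaced by $M+2m$, we conclude that
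\begin{equation}
\label{eq_almost}
[LR]+V=\cO_*(\eta^{1+\delta}).
\end{equation}

We claim that $R=\cO_*(\eta^{1+\delta})$, and we argue by descending induction on the weight, which is less than $M$. Assume that the terms of $R$ of weight greater than $k$ are $\cO_*(\eta^{1+\delta})$, and let $R_k$ be the sum of the other terms. Then \eqref{eq_almost} holds with $R_k$ in place of $R$. Since $V$ has no terms of order $2m-1$ or higher, all such terms of $[LR_k]$ are $\cO_*(\eta^{1+\delta})$. By Proposition \ref{prop_transport} with $L'=L$, and by interpolation, the terms of $R$ of weight $k$ are $\cO_*(\eta^{1+\delta})$ as well. This proves the claim.

Returning to \eqref{eq_almost}, we get $V=\cO_*(\eta^{1+\delta})$. In particular $\eta\le C\eta^{1+\delta/2}$, which is impossible since $0<\eta\to 0$. Theorem \ref{thm_2} follows.

\section{Proof of Theorem \ref{thm_3}}

We place the origin at the center of $B_0$ and write $x=r\theta$, with $r=e^t$ and $\theta\in\mathbb S^{n-1}$. Let
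\[
\Lambda=-\Delta_{\mathbb S^{n-1}}+\frac{(n-2)^2}4,\qquad p(y)=\prod_{j=0}^{m-1}(y+m-1-2j).
\]
If $Y$ is a spherical harmonic of degree $k$, then $\Lambda Y=\ell^2Y$, where $\ell=k+(n-2)/2$. Iterating the formula $\Delta(r^sY)=(s-k)(s+k+n-2)r^{s-2}Y$, we get
\begin{equation}
\label{eq_polar}
\Delta^m\big(r^{m-n/2}v(t)Y\big)=r^{-m-n/2}\big(p(\p_t+\ell)p(\p_t-\ell)v\big)Y.
\end{equation}
The solutions of $p(\p_t-\ell)v=0$ correspond to the linear combinations of the polynomials $r^{k+2j}Y$, $0\le j\le m-1$. The idea is to deform the right factor in \eqref{eq_polar} in such a way that the product remains a polynomial in $\ell^2$.

Define the polynomials $E$ and $O$ by
\[
p(y\pm\ell)=E(y,\ell^2)\pm\ell\,O(y,\ell^2).
\]
We use the same letters for the commuting differential operators $E(\p_t,\Lambda)$ and $O(\p_t,\Lambda)$, whose orders are $m$ and $m-1$. Regarding $F=F(t)$ as a multiplication operator, we set
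\begin{equation}
\label{eq_example}
P_F=(E+OF)(E+FO)-\Lambda O^2,\qquad L_F=r^{-m-n/2}P_F\,r^{n/2-m}.
\end{equation}
For example, when $m=2$ we have $E=\p_t^2+\Lambda-1$ and $O=2\p_t$. By \eqref{eq_polar}, $L_0=\Delta^m$ for $x\ne 0$. Furthermore,
\begin{equation}
\label{eq_difference}
P_F-P_0=EFO+OFE+OF^2O
\end{equation}
has order at most $2m-1$, and its coefficients vanish for $t$ outside the support of $F$. Hence $L_F$ extends to $\R^n$, and $\cL_F=(-1)^mL_F$ satisfies (i).

The coefficients are real when $F$ is real. Since $p(-y)=(-1)^mp(y)$, we have $E^*=(-1)^mE$ and $O^*=(-1)^{m-1}O$ with respect to $dt\,d\theta$. Thus \eqref{eq_difference} is formally self-adjoint when $\overline F=-F$. As $dx=r^n\,dt\,d\theta$, so is $L_F$.

Let us prove (ii). We have $O(E+FO)=(E+OF)O$. Therefore, on functions of the form $v(t)Y$, the operator $P_F$ factors as
\begin{equation}
\label{eq_factorization}
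P_F=(E+OF+\ell O)\,T_F,\qquad T_F=E+FO-\ell O.
\end{equation}
Here $P_F$ and $T_F$ are monic ordinary differential operators in $t$, of orders $2m$ and $m$. Outside the support of $F$ we have $T_F=p(\p_t-\ell)$.

Let $G$ be a second function of the same class as $F$, and let $u\in H^{2m}(B_0)$ solve $L_Fu=0$. The operator $L_F$ preserves the decomposition into spherical harmonics. Hence each component $r^{m-n/2}v(t)Y$ of $u$ satisfies $P_Fv=0$.

Near the origin $u$ is polyharmonic, so it is a convergent sum of homogeneous polyharmonic polynomials. It follows that $T_Fv=p(\p_t-\ell)v=0$ for large negative $t$. By \eqref{eq_factorization} and uniqueness for ordinary differential equations, $T_Fv=0$ for all $t<\log r_0$. In particular $p(\p_t-\ell)v=0$ near $t=\log r_0$.

There is therefore a solution $\tilde v$ of $T_G\tilde v=0$ which coincides with $v$ near $t=\log r_0$. For large negative $t$ it satisfies $p(\p_t-\ell)\tilde v=0$, so that $r^{m-n/2}\tilde v(t)Y$ is a polyharmonic polynomial near the origin. By \eqref{eq_factorization}, this function is a smooth solution of the equation for $L_G$ in $B_0$. Thus the Cauchy data on $\p B_0$ of each component of $u$ are also Cauchy data for $L_G$.

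The expansion of $u$ in spherical harmonics converges in $H^{2m}(B_0)$. Moreover, the set of the Cauchy data of $L_G$ on $B_0$ is closed in $\prod_jH^{2m-j-1/2}(\p B_0)$. Indeed, if $\mathcal J$ is a continuous right inverse of the trace map, then $f$ lies in this set precisely when $L_G\mathcal Jf\in L_G(H_0^{2m}(B_0))$. The latter subspace of $L^2(B_0)$ is closed, by the elliptic estimate and Rellich's theorem. Hence the Cauchy data of $u$ are Cauchy data for $L_G$. By symmetry, $L_F$ and $L_G$ have the same Cauchy data on $B_0$.

The two operators agree outside $B_0$. Given a solution of $L_Fu=0$ in $\Omega$, we replace it in $B_0$ by a solution for $L_G$ with the same Cauchy data on $\p B_0$, as in \cite[Proposition 3.1]{KLU}. The result is a solution for $L_G$ in $H^{2m}(\Omega)$. Hence $\cC_{L_F}=\cC_{L_G}$, and taking $G=0$ gives (ii).

To prove (iii), we evaluate the terms of order $2m-1$ of $L_F$ with $\nabla$ replaced by a vector $\zeta\in\C^n$ such that $\zeta\cdot\zeta=0$. Since
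\[
\p_t=x\cdot\nabla,\qquad\Lambda=\Big(\p_t+\frac{n-2}2\Big)^2-r^2\Delta,
\]
the principal parts of $\p_t$ and $\Lambda$ become $y=x\cdot\zeta$ and $y^2$. Setting $\ell=y$ in the leading parts $(y\pm\ell)^m$ of $E\pm\ell O$, we see that the principal parts of $E$ and $O$ become $(2y)^m/2$ and $(2y)^{m-1}$. By \eqref{eq_difference}, the terms of order $2m-1$ of $L_F$ take the value
\[
r^{-2m}F(\log r)\,(2x\cdot\zeta)^{2m-1}.
\]
This expression determines $F$. It is also gauge invariant, since \eqref{eq_gauge} vanishes on the cone $\xi\cdot\xi=0$ when $m\ge 2$. This establishes (iii), and with it Theorem \ref{thm_3}.

\begin{rem}
The additional obstruction is already visible in the linearized problem. For $0\ne a\in C_0^\infty(\Omega)$, consider the $(2m-1)$-fold commutator
\[
V=[\Delta,[\Delta,\dots,[\Delta,a]\dots]]=\sum_{j=0}^{2m-1}(-1)^j\binom{2m-1}j\Delta^{2m-1-j}\,a\,\Delta^j.
\]
In each summand one of the two powers of $\Delta$ is at least $m$. Hence $\int_\Omega(Vu)v\,dx=0$ whenever $\Delta^mu=\Delta^mv=0$. The operator $V$ has order $2m-1$, and its principal part at $\zeta$ is $(2\zeta\cdot\nabla)^{2m-1}a$, which does not vanish identically on the cone $\zeta\cdot\zeta=0$. Thus $V$ is not an infinitesimal gauge transformation. It follows that part 1 of \cite[Theorem 2.3]{SS}, as stated in the arXiv version for $m=2,3$, requires an additional hypothesis on the terms of order $2m-1$. This does not affect the theorem of \cite{SS} on perturbations of order at most $2m-2$.
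\end{rem}

\begin{appendix}

\section{A matrix of binomial coefficients}

\begin{prop}
\label{prop_binomial}
Let $0\le\kappa\le m-1$. The square matrix with the entries $\binom m{i-j}$, where $m-1-\kappa\le i\le m-1$ and $0\le j\le\kappa$, is invertible.
\end{prop}

\begin{proof}
Let $(c_j)$ be in the kernel, and put
\[
f(z)=(1+z)^m\sum_{j=0}^\kappa c_jz^j=\sum_{i=0}^{m+\kappa}f_iz^i.
\]
Then $f_i=0$ for the $\kappa+1$ indices $m-1-\kappa\le i\le m-1$. Hence at most $m$ of the coefficients $f_i$ are nonzero. On the other hand, $f$ vanishes to order $m$ at $z=-1$. Applying the powers of $z\,d/dz$, we get
\[
\sum_i(-1)^if_i\,i^{\,l}=0,\quad 0\le l\le m-1.
\]
This is a Vandermonde system for at most $m$ unknowns. Therefore $f=0$, and all the $c_j$ vanish.
\end{proof}

\end{appendix}

\end{document}
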